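\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}

\title{Interval orders, forbidden suborders and reverse mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{marcone}{Marcone's Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\SI}{\ensuremath{\boldsymbol\Sigma^0_1}}
\newcommand{\DE}{\ensuremath{\boldsymbol\Delta^0_1}}
\newcommand{\RCA}{\ensuremath{\mathsf{RCA}_0}}
\newcommand{\WKL}{\ensuremath{\mathsf{WKL}_0}}
\newcommand{\ADS}{\ensuremath{\mathsf{ADS}}}
\newcommand{\tpt}{\ensuremath{\mathbf{2}\oplus\mathbf{2}}}
\newcommand{\tpo}{\ensuremath{\mathbf{3}\oplus\mathbf{1}}}
\newcommand{\two}{\ensuremath{\mathbf{2}\oplus\mathbf{1}}}
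\newcommand{\dw}[1]{{#1}{\downarrow}}
\newcommand{\uw}[1]{{#1}{\uparrow}}
\newcommand{\pl}{\prec^-}
\newcommand{\pr}{\prec^+}

\begin{document}

\begin{abstract}
Marcone showed that several versions of the characterization theorems
for interval orders and proper interval orders are equivalent to
\WKL. We determine their strength on every class of partial orders
defined by forbidding finite suborders. Each restriction is either
provable in \RCA\ or equivalent to \WKL, and an explicit irredundant
list of at most nine families of finite orders tells which. For closed
representations we also treat infinite forbidden suborders. There are
eight obstructions, and the resulting representation theorem is
equivalent to the disjunction of \WKL\ and the ascending/descending
sequence principle.
\end{abstract}
\maketitle

A family of nonempty intervals of a linear order is partially ordered
by the relation ``lies entirely to the left of''. The partial orders
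which can be represented in this way are the \emph{interval orders}.
Those which can be represented without strict inclusions between
intervals are the \emph{proper interval orders}. By the theorem of
Fishburn and Mirkin, the first class is obtained by forbidding \tpt,
the union of two incomparable two-element chains. By the Scott--Suppes
theorem, the second is obtained by forbidding \tpo\ as well. Both
results can be found in \cite{Fis}.

Marcone (\cite{Mar}) analyzed these theorems in reverse mathematics,
for which we refer to \cite{Sim}. He found that their strength depends
on what is asked of the representation. One may require that different
elements receive different intervals (a \emph{1-1} representation), or
that the intervals be given by their endpoints (a \emph{closed}
representation).

\begin{marcone}
\RCA\ proves that the interval orders are the partial orders omitting
\tpt, and that the proper interval orders are those omitting both
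\tpt\ and \tpo. Over \RCA, each of the following is equivalent to
\WKL:
\begin{enumerate}[\quad(I)]
\item all interval orders are closed interval orders;
\item all 1-1 interval orders are closed interval orders;
\item all interval orders are 1-1 interval orders;
\item all proper interval orders are proper closed interval orders;
\item all proper interval orders which have a closed representation
are proper closed interval orders.
\end{enumerate}
\end{marcone}

Each of the other notions of interval order in \cite{Mar} is shown
there to coincide, in \RCA, with one of those just named.
Fiori-Carones and Marcone (\cite{FC,FCM}) later carried out a parallel
analysis for interval graphs.

The reversals in \cite{Mar} use three particular constructions, all of
infinite height. In this paper we ask exactly which configurations
make Weak K\"onig's Lemma necessary, and we answer the question for
each of (I)--(V). We know of no earlier classification of this kind.

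\section{Overview of the results}\label{sect:overview}

Partial orders are countable and suborders are induced. We say that
$P$ \emph{omits} $Q$ if $Q$ does not embed into $P$. We begin with the
orders which govern the classification.

\begin{definition}\label{def:families}
Let $I$ be a linear order. The following partial orders have elements
indexed by $I$, and no comparabilities except the stated ones.
\begin{itemize}
\item $S(I)$ is the linear sum along $I$ of copies of \two.
\item $H(I)$ has elements $a_i,b_i$, with $a_i<b_j$ for $i\le j$.
\item $C(I)$ is $H(I)$ together with $b_i<b_j$ for $i<j$.
\item $C'(I)$ is $H(I)$ together with $a_i<a_j$ for $i<j$.
\item $D(I)$ has elements $x_i,t_i,y_i$, with $x_i<t_j$ and $t_i<y_j$
for $i\le j$, and $x_i<y_j$ for all $i,j$.
\item $K(I)$ has elements $p_i,q_i,x_i,z_i$. We have $x_i<z_i$, and
for $i<j$ each of $p_i,q_i,x_i$ is below each of $p_j,q_j,x_j,z_j$.
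\end{itemize}
When $I$ has $n$ elements we write $S_n$, $H_n$, and so on. The dual
of $K_n$ is $K'_n$.

Five more families consist of real intervals, a point being regarded
as an interval. Here $1\le i\le n$ and $\sigma,\tau\in\{1,-1\}$.
\begin{itemize}
\item $L_n^{\sigma,\tau}$ consists of the intervals
$[\sigma4^{-i},6]$ and $[0,6+\tau4^{-i}]$ and the points
$\sigma4^{-i}/2$ and $6+\tau4^{-i}/2$.
\item $X_n$ consists of the intervals $[\pm4^{-i},2]$ and
$[4,6\pm4^{-i}]$, the points $\pm4^{-i}/2$ and $6\pm4^{-i}/2$, and two
copies of $[0,6]$.
\end{itemize}
If $O$ is one of these families, a partial order is \emph{locally in
$O$} when each of its finite suborders embeds into some $O_n$.
\end{definition}

To each statement we attach a list of families, its
\emph{obstructions}:
\[
\begin{array}{l|l}
\text{(I), (II)} & S,\ H,\ C,\ C'\\
\text{(III)} & S,\ H,\ K,\ K',\ X,\ \text{and the four }L^{\sigma,\tau}\\
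\text{(IV)} & S,\ H\\
\text{(V)} & S,\ D
\end{array}
\]

\begin{theorem}\label{main}
Let $\Phi$ be one of \textup{(I)--(V)}.
\begin{enumerate}[(a)]
\item For every $n\ge1$, \RCA\ proves $\Phi$ for the orders which omit
$O_n$ for all obstructions $O$ of $\Phi$.
\item For every obstruction $O$ of $\Phi$, the restriction of $\Phi$
to the orders locally in $O$ is equivalent to \WKL\ over \RCA.
\end{enumerate}
\end{theorem}

Consider a class defined by forbidding any set of finite orders.
Either it contains every order locally in some obstruction, or for
some $n$ its members omit all the relevant $O_n$. Thus the theorem
covers all such classes. No family can be dropped from its list
(Remark \ref{irredundant}).

Any $n$ elements of $O_m$ involve at most $n$ indices, so they form an
order which embeds into $O_n$. This is provable in \RCA, and yields
the following test.

\begin{cor}\label{dichotomy}
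Let $\Phi$ be one of \textup{(I)--(V)}, and let $\mathcal F$ be a
finite set of partial orders with at most $n$ elements each. Restrict
$\Phi$ to the orders omitting all members of $\mathcal F$. If for each
obstruction $O$ of $\Phi$ some member of $\mathcal F$ embeds into
$O_n$, the restriction is provable in \RCA. Otherwise it is equivalent
to \WKL.
\end{cor}

For example, all five statements keep their strength for orders of
width two omitting \tpo. Statements (I)--(IV) keep it for orders of
height two, i.e.\ without three-element chains. Statement (V) is
provable in \RCA\ at height two and is equivalent to \WKL\ at height
three. For orders whose nonminimal elements form a chain, (III) is
provable in \RCA\ while (I) is equivalent to \WKL.

For closed representations we can also allow infinite forbidden
suborders, and then a new strength appears. Recall that \ADS\ asserts
that every infinite linear order has an infinite ascending or
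descending sequence.

\begin{theorem}\label{infinite}
Over \RCA\ the following are equivalent:
\begin{enumerate}[(i)]
\item $\WKL\lor\ADS$;
\item every interval order omitting $O(\omega)$ and $O(\omega^*)$ for
$O=S,H,C,C'$ is a closed interval order;
\item every proper interval order omitting $O(\omega)$ and
$O(\omega^*)$ for $O=S,H$ is a proper closed interval order.
\end{enumerate}
\end{theorem}

The disjunction lies strictly between \RCA\ and \WKL, because both
disjuncts fail in the $\omega$-model of computable sets and \ADS\ does
not imply \WKL\ (see \cite{HS}). An earlier equivalence with a
disjunction involving \WKL\ appears in \cite{FSY}. In computable
mathematics we obtain a dichotomy with no definability assumption on
the class.

\begin{cor}\label{computable}
Let $\mathcal K$ be a class of countable interval orders closed under
suborders and isomorphism. If none of the eight orders in Theorem
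\ref{infinite}(ii) belongs to $\mathcal K$, then every $P\in\mathcal
K$ has a closed representation computable in $P$. Otherwise $\mathcal
K$ has a computable member all of whose closed representations have PA
degree.
\end{cor}

We do not claim analogues of these last two results for (III) and (V).

Sections \ref{sect:def} and \ref{sect:config} collect the tools. For
(I)--(III), part (a) of Theorem \ref{main} is proved in Section
\ref{sect:RCA} and part (b) in Section \ref{sect:WKL}. Section
\ref{sect:proper} deals with (IV) and (V), and Section
\ref{sect:infinite} with infinite obstructions. A system named in
parentheses at the head of a statement is the one in which we prove
it.

\section{Definitions and basic tools}\label{sect:def}

The next definition is that of \cite{Mar}.

\begin{definition}
(\RCA) A \emph{representation} of a partial order $P$ consists of a
linear order $L$ and a set $F\subseteq P\times L$ with nonempty convex
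sections $F(p)$, such that $p<q$ exactly when all of $F(p)$ precedes
all of $F(q)$. It is \emph{1-1} if the sections are distinct, and
\emph{proper} if none is strictly included in another.

A \emph{closed representation} consists of $L$ and $f_0,f_1:P\to L$
such that $f_0(p)\le_Lf_1(p)$, and $p<q$ exactly when
$f_1(p)<_Lf_0(q)$. It is \emph{proper} if $f_0(p)<_Lf_0(q)$ is
equivalent to $f_1(p)<_Lf_1(q)$.

Each kind of interval order is named after the kind of representation
it admits.
\end{definition}

From now on $P$ is an interval order. Omitting \tpt\ amounts to the
rule
\begin{equation}\tag{F}\label{F}
a<b\ \land\ c<d\implies a<d\ \lor\ c<b.
\end{equation}
Hence the \emph{down-sets} $\dw p=\{w\mid w<p\}$ are linearly ordered
by inclusion, and so are the \emph{up-sets} $\uw p=\{w\mid p<w\}$. Put
\[
p\pl q\iff\exists w\,(w<q\land w\nless p),\qquad
p\pr q\iff\exists w\,(p<w\land q\nless w).
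\]
These \SI\ relations say that $\dw p\subsetneq\dw q$ and that $\uw
p\supsetneq\uw q$. We call $w$ a \emph{witness}.

We say that $p$ and $q$ \emph{overlap}, and write $p\sim q$, if
$p\nless q$ and $q\nless p$. They have the same \emph{type over $W$}
if they are above the same elements of $W$ and below the same elements
of $W$. They are \emph{twins} if they have the same type over $P$. An
order omitting \two\ is a \emph{weak order}; it is a linear sum of
antichains, its \emph{levels}.

A \emph{left cut} is a subset of $P$ closed downwards under $\pl$, and
a \emph{right cut} is one closed downwards under $\pr$. The
\emph{standard} left and right cuts with witness $w$ are
$P\setminus\uw w$ and $\dw w$. A set \emph{separates} two elements if
it contains exactly one of them.

The following is a \SI\ form of the separation principle for linear
orders considered in \cite{MV}.

\begin{lemma}\label{LS}
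(\RCA) Let $\varphi$ and $\psi$ be \SI\ properties of elements of a
linear order, such that $\varphi(x)\land\psi(y)$ implies $x<y$. Then
some initial segment contains all elements satisfying $\varphi$ and
none satisfying $\psi$.
\end{lemma}
\begin{proof}
Close $\varphi$ downwards and $\psi$ upwards. If they are now
complementary use \DE-comprehension. Otherwise take the predecessors
of an element satisfying neither.
\end{proof}

The next two lemmas adapt the ordering of formal endpoints and the
construction by growing intervals of \cite[\S\S3--4]{Mar}.

\begin{lemma}\label{closed}
(\RCA) If $\pl$ and $\pr$ both extend to linear orders on $P$, then
$P$ is a closed interval order. If a single linear order extends both,
then $P$ is a proper closed interval order.
\end{lemma}
\begin{proof}
Take symbols $p^-,p^+$ for $p\in P$. Order the $p^-$ by the first
extension and the $p^+$ by the second. Put $p^+$ before $q^-$ if
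$p<q$, and after $q^-$ otherwise. If $w^+$ comes after $p^-$ and
before $q^-$ then $p\pl q$, and likewise with the signs exchanged. So
there is no cycle of length three, and the symbols are linearly
ordered. Let $f_0(p)=p^-$ and $f_1(p)=p^+$.
\end{proof}

\begin{lemma}\label{cuts}
(\RCA) $P$ is a 1-1 interval order if and only if there are a sequence
of left cuts and a sequence of right cuts which together separate all
pairs of distinct elements. It suffices to separate distinct twins.
\end{lemma}
\begin{proof}
The last assertion holds because the standard cuts separate all other
pairs.

Given a 1-1 representation and $t\in L$, the $p$ such that $F(p)$ has
a point $\le_Lt$ form a left cut, and the $p$ such that $F(p)$
precedes $t$ form a right cut. These sets exist uniformly in $t$: test
whether $t\in F(p)$, and compare $t$ with one point of $F(p)$. If
$t\in F(p)\setminus F(q)$, one of the two cuts separates $p$ and $q$.

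Conversely, let the sequences be given. We may assume that their first
$2s+2$ terms include the standard cuts with witness in $P_s=\{p\in
P\mid p\le_\N s\}$. Define $<_s$ on the symbols $p^\pm$ with $p\in
P_s$ as follows. Let $p^-<_sq^-$ if one of the first $2s+2$ left cuts
separates $p$ and $q$, and the first such cut contains $p$. If none
separates them, the symbols are tied. Treat $p^+,q^+$ in the same way
using right cuts, and compare symbols of opposite sign as in Lemma
\ref{closed}.

If $p^-<_sw^+<_sq^-$ then $p\pl q$. Every left cut separating $p$ and
$q$ then contains $p$, and the standard cut with witness $w$ does
separate them. Thus $p^-<_sq^-$. The same holds with the signs
exchanged, so we have a linear quasi-order. Its strict inequalities
persist as $s$ grows.

Recursively assign rationals $v_s(x)$ to the symbols, ordered exactly
as by $<_s$. For $p\in P_s$ we require $v_{s+1}(p^-)<v_s(p^-)$ and
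$v_s(p^+)<v_{s+1}(p^+)$, with no value of a stage $\le s$ lying in
\[
[v_{s+1}(p^-),v_s(p^-))\quad\text{or}\quad(v_s(p^+),v_{s+1}(p^+)].
\]
This is possible because tied symbols have the same sign: we spread
each class of tied symbols over a small interval on the appropriate
side of its old value, and then place the new symbols.

Let $L$ consist of the pairs $(x,s)$ ordered by $v_s(x)$, keeping only
the least code for each value. Let $F(p)$ consist of the points whose
value lies in $[v_t(p^-),v_t(p^+)]$ for some $t$. For a point of stage
$s$ it is enough to test $t=\max_\N(s,p)$, so $F$ exists. These
intervals increase with $t$ and represent $P_t$ at each stage, so $F$
is a representation. If $p\ne q$ then, for large $s$, either $p^-,q^-$
or $p^+,q^+$ are not tied. The outer of the two values belongs to
exactly one of $F(p)$ and $F(q)$.
\end{proof}

\section{Unavoidable configurations}\label{sect:config}

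The use of Ramsey's theorem to extract half graphs and their relatives
is familiar from the theory of relations; see \cite{PZ} and
\cite[Chapter 8]{Oud}. Lemma \ref{splitting} below is an argument of
that kind.

A \emph{ladder} over a linear order $I$ is a sequence
$(a_i,b_i)_{i\in I}$ in $P$ such that $a_i<b_j$ exactly when $i\le j$.
For $i<j$ we then have $a_j\nleq a_i$ and $b_j\nleq b_i$. If $b_j\le
a_i$ for some $i,j$, then $a_j<a_i$ and $b_j<b_i$. Consequently, if one
side of a ladder is an antichain and the other is a chain or an
antichain, the ladder is a copy of $H(I)$, $C(I)$ or $C'(I)$.

\begin{lemma}\label{parallel}
(\RCA) Suppose that $p_i<r_i$, that $q_i$ overlaps $p_i$ and $r_i$,
and that the three sequences are increasing. Then for $j\ge i+4$ all
of $p_i,q_i,r_i$ are below all of $p_j,q_j,r_j$.
\end{lemma}
\begin{proof}
If $(s_i)$ and $(t_i)$ are increasing and $s_i\sim t_i$ for all $i$,
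then \eqref{F} applied to $s_i<s_{i+1}$ and $t_{i+1}<t_{i+2}$ gives
$s_i<t_{i+2}$. Thus $r_i<q_{i+2}$ and $q_i<p_{i+2}$, which suffices.
\end{proof}

A \emph{splitting sequence} is a sequence of triples $(p_j,q_j,r_j)$
such that $p_j\sim q_j$, and $p_j,q_j$ have the same type over the
earlier triples but different types over $\{r_j\}$. It is
\emph{homogeneous} if the pattern of the relation $<$ on the $i$th and
$j$th triples is the same for all $i<j$.

\begin{lemma}\label{splitting}
(\RCA) If $P$ has an infinite homogeneous splitting sequence, then it
contains $O(\omega)$ or $O(\omega^*)$ for some $O\in\{S,H,C,C'\}$. If
it has one of length $4n+1$, then it contains $S_n$, $H_n$, $C_n$ or
$C'_n$.
\end{lemma}
\begin{proof}
We give the infinite case, the finite one being the same. The list of
orders is closed under duality. So, exchanging $p$ and $q$ if
necessary, we may assume $p_i<r_i$ and $q_i\nless r_i$. Then $q_i\sim
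r_i$. Each side of each ladder below is a chain or an antichain by
homogeneity, and we are done unless both are chains.

Suppose $p_j\nless r_i$ for $i<j$. By \eqref{F}, $(p_i,r_i)$ is a
ladder over $\omega$, so $(p_i)$ and $(r_i)$ increase. For $i<j$ we
get $p_i<q_j$, since $p_j$ and $q_j$ have the same type over $p_i$.
Also $p_j\nless q_i$ for $i\le j$, since $p_i\nless q_i$. Hence
$(p_i,q_{i+1})$ is a ladder and $(q_i)$ increases. Lemma
\ref{parallel} gives $S(\omega)$.

Suppose instead that $p_j<r_i$, and so $q_j<r_i$, for $i<j$. By
\eqref{F}, $q_i\nless r_j$ for $i\le j$. Thus $(q_{i+1},r_i)$ is a
ladder over $\omega^*$, and $(q_i)$ and $(r_i)$ decrease. Now
$p_j<q_i$ exactly when $i<j$. Hence $(p_{i+1},q_i)$ is a ladder over
$\omega^*$ and $(p_i)$ decreases. Lemma \ref{parallel}, read
backwards, gives $S(\omega^*)$.
\end{proof}

\begin{remark}\label{irredundant}
If $O\ne O'$ belong to the same list, then for large $m$ the order
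$O_m$ embeds into no $O'_n$. So by Theorem \ref{main}(b), part (a)
fails if $O$ is dropped. Here are the reasons.

For $O'=S,H,D$ compare widths or heights. The nonminimal elements of
$C_n$ form a chain, unlike those of $S_3$, $H_3$ and $C'_3$, and
dually for $C'_n$.

Each of $K_n$, $K'_n$, $L_n^{\sigma,\tau}$ is the union of an
antichain and a weak order of width at most three, which excludes $S$,
$H$ and $X$. Both $L_n^{\sigma,\tau}$ and $X_n$ are covered by a chain
and two antichains, which excludes $S$, $K$ and $K'$. A suborder of
$X_n$ of height two is a weak order up to four elements, which
excludes $H$. The nonmaximal elements of $K_n$ have width at most
three, which excludes $K'$, and dually. An antichain of $K_n$, $K'_n$
or $X_n$ has at most four up-sets or at most four down-sets, which
excludes $L^{\sigma,\tau}$.

Finally, an embedding of $L_3^{\sigma,\tau}$ into
$L_n^{\sigma',\tau'}$ sends some interval of each of the two kinds to
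an interval of the same kind. The relations $\pl$ and $\pr$ between
these two force $\sigma=\sigma'$ and $\tau=\tau'$.
\end{remark}

\section{Representations in \RCA}\label{sect:RCA}

We start with closed representations. A finite set $W\subseteq P$
\emph{resolves} $P$ if overlapping elements with the same type over
$W$ are always twins. If no finite set resolves $P$, primitive
recursion produces an infinite splitting sequence.

\begin{lemma}\label{resolved}
(\RCA) If a finite set resolves $P$, then $P$ is a closed interval
order.
\end{lemma}
\begin{proof}
Let $W$ resolve $P$. Being twins is then a \DE\ relation. Since twins
may share their endpoints, we can keep one element of each class of
twins. Now each type over $W$ is a chain.

Call $q$ \emph{exceptional} if there are $p\sim q$ and $w\in W$ such
that either $w<p$ and $w\nless q$, or $p<w$ and $q\nless w$. In the
first case \eqref{F} shows that every element above $q$ is above $w$,
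so $q$ is the maximum of its type. In the second case $q$ is the
minimum of its type. This \SI\ property therefore holds of at most
$2\cdot3^{|W|}$ elements, and defines a finite set $E$. Distinct
overlapping elements have different types, so one of them is in $E$.
Thus $B=P\setminus E$ is a chain.

By bounded \SI-comprehension and \SI-bounding there is a finite
$V\supseteq E$ containing a witness for each instance of $\pr$ within
$E$. Group the elements $p$ according to $\uw p\cap V$, putting larger
sets first. It remains to extend $\pr$ linearly within each group.

The members of $E$ in a group have the same up-set. Suppose $q\in E$
and $b\in B$ are in the same group and $w$ witnesses $q\pr b$. Then
$w\notin V$, so $w\in B$ and $q<w\le b$. We may therefore list the
members of $B$ in the group in their own order, and insert the members
of $E$ immediately before the final segment which lies above them.

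Dually $\pl$ has a linear extension, and Lemma \ref{closed} applies.
\end{proof}

\begin{theorem}\label{RCA-closed}
(\RCA) An interval order which omits $S_n$, $H_n$, $C_n$ and $C'_n$
for some $n$ is resolved by a finite set, and hence is a closed
interval order.
\end{theorem}
\begin{proof}
Otherwise the finite Ramsey theorem gives a homogeneous splitting
sequence of length $4n+1$, against Lemma \ref{splitting}.
\end{proof}

This proves Theorem \ref{main}(a) for (I) and (II), and we turn to
(III). For the rest of the section we argue in \RCA\ and $n$ is a
standard number. \emph{Bounded} means bounded by a standard number
depending only on $n$. In particular, we can make boundedly many
noneffective case distinctions without using induction.

\begin{lemma}\label{height}
A set $A\subseteq P$ of bounded height can be partitioned into
boundedly many antichains, with twins in the same part.
\end{lemma}
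\begin{proof}
Use the types over a longest chain $W$ of $A$. If $x<y$ in $A$ have
the same type, neither is in $W$, and by \eqref{F} they overlap at
most one element of $W$. Removing that element, if any, and adding $x$
and $y$ gives a longer chain.
\end{proof}

\begin{lemma}\label{decomposition}
If $P$ omits $S_n$, it can be partitioned into a weak order and
boundedly many antichains.
\end{lemma}
\begin{proof}
We first show, by induction on $n$ outside the theory, that $P$ can be
partitioned into boundedly many weak orders. The case $n=1$ is
trivial. Call a set \emph{rich} if it contains both a copy of \two\
and a four-element chain. If for some $x$ none of $\uw x$, $\dw x$ and
$\{y\mid y\sim x\}$ is rich, we are done by Lemma \ref{height}.

Otherwise search, for each $x$, for a finite rich subset of one of
these three sets. Partition $P$ into $P_1,P_2,P_3$ according to the
outcome. Since up-sets are nested, every finite subset of $P_1$ lies
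below a copy of \two. So $P_1$, and dually $P_2$, omits $S_{n-1}$.
Each $x\in P_3$ overlaps all members of a chain $c_1<c_2<c_3<c_4$. By
\eqref{F}, whatever is below $x$ is below $c_2$, and whatever is above
$x$ is above $c_3$. Thus, along an $n$-element chain in $P_3$, the
triples $\{x,c_2,c_3\}$ would form $S_n$. The induction hypothesis and
Lemma \ref{height} give the partition.

Now consider families of copies of \two\ such that no level of any of
these weak orders meets two of the copies. Write the copies as in
Lemma \ref{parallel}. In a large family there are many copies whose
$p_i$ all lie in one weak order, and likewise for the $q_i$ and the
$r_i$. We obtain three chains, which are ordered alike by \eqref{F},
and Lemma \ref{parallel} gives $S_n$. So these families have bounded
size. Take a largest one and remove the levels which meet it. What
remains of $P$ omits \two.
\end{proof}

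From here to the end of the section $P$ omits $S_n$, $H_n$, $K_n$,
$K'_n$, $X_n$ and all $L_n^{\sigma,\tau}$. This hypothesis is
self-dual. Fix a partition of $P$ into a weak order $B$ and antichains
$A_1,\dots,A_k$, with $k$ bounded. We separate twins first within $B$
and then within antichains.

\begin{lemma}\label{weakpart}
Apart from boundedly many levels of $B$, all pairs of distinct
elements on a common level can be separated by sequences of left and
right cuts.
\end{lemma}
\begin{proof}
For distinct $p,q$ on a level let
\[
Z_{pq}=\{z\mid z\ne q\land p\nless z\land q\nless z\}.
\]
This set separates $p$ and $q$. It can fail to be a left cut only if
$q\pl z$ for some $z\in Z_{pq}$. Accordingly, call a level \emph{left
bad} if it has distinct elements $p,q$ for which there are $x,z$ with
\[
x<z,\qquad x\nless q,\qquad q\nless z,\qquad p\nless z.
\]
Define \emph{right bad} dually, by replacing the last condition with
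$x\nless p$. In both cases $q$ overlaps $x$ and $z$. On a level which
is not left bad the $Z_{pq}$ are left cuts. On a level which is not
right bad the complements of the dual sets are right cuts. So it
suffices to find, after discarding boundedly many levels, a set
containing all left bad levels and no right bad level.

Suppose a level is left bad with $x\in B$. Then $p,q,x$ are three
distinct elements of that level, and $z\notin B$. If more than $kn$
levels are of this kind, take $n+1$ of them, in increasing order,
whose elements $z_i$ lie in a single $A_l$. For $i\le j\le n$ no
element of the $j$th level is above $z_i$, since it is below
$z_{n+1}$. For $i<j$ no such element is below $z_i$, since $q_i\nless
z_i$. Hence the first $n$ quadruples form $K_n$. We can therefore
discard all levels of this kind, and dually all levels which are right
bad with $z\in B$.

Next let $\Lambda_1<\Lambda'_1<\Lambda_2<\Lambda'_2<\cdots$ be
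remaining levels, where $\Lambda_i$ is left bad through $q_i,x_i,z_i$
and $\Lambda'_i$ is right bad through $q'_i,x'_i,z'_i$. We have
$x_i\pr q_i$ and $q'_j\pl z'_j$. So for $i\le j$ the relation
$q_i<q'_j$ yields $x_i<z'_j$. For $i>j$ we have $x_i\nless z'_j$,
because otherwise \eqref{F} and $q'_j<q_i$ would give $x_i<q_i$ or
$q'_j<z'_j$. Thus $(x_i,z'_i)$ is a ladder outside $B$. If it had more
than $k^2n$ terms it would contain $H_n$.

It follows that increasing sequences of levels which are alternately
left bad and right bad have bounded length. Take a longest one and
discard its members. They divide the other levels into boundedly many
gaps. By maximality, in each gap either no right bad level is strictly
below a left bad one, or the same holds with the roles exchanged. At
most one level of the gap is then both left and right bad. Discard it
and apply Lemma \ref{LS} to the gap.
\end{proof}

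\begin{lemma}\label{points}
If $u_0\pl u_1\pl\dots\pl u_{n^2}$ form an antichain, there is a chain
$x_1<\dots<x_n$ with $u_{(i-1)n}\pl x_i<u_{in}$ for all $i$.
\end{lemma}
\begin{proof}
Let $w_j$ witness $u_{j-1}\pl u_j$. Then $(w_j,u_j)_{1\le j\le n}$ is
a ladder. As $P$ omits $H_n$, we have $w_i<w_j$ for some $i,j\le n$.
Then $u_0\pl w_j<u_n$, and we let $x_1=w_j$. Find the other $x_i$ in
the same way. They increase because $x_i<u_{in}\pl x_{i+1}$.
\end{proof}

Notice that in this lemma $x_i<z$ whenever $\dw{u_{in}}\subseteq\dw z$,
and $x_i\nless z$ whenever $\dw z\subseteq\dw{u_{(i-1)n}}$. No element
overlapping $u_{n^2}$ is below an $x_i$. Thus the $x_i$ behave as
points placed between the left ends of $u_0,u_n,\dots,u_{n^2}$. Put
$N=4n^2+8$.

\begin{lemma}\label{few}
The elements of an antichain have fewer than $N$ distinct down-sets or
fewer than $N$ distinct up-sets.
\end{lemma}
\begin{proof}
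Otherwise the antichain has $N$-element subsets $U$ and $V$, linearly
ordered by $\pl$ and $\pr$ respectively. At least half of $V$ lies
weakly on one $\pl$-side of a median of $U$. Keep that half, and the
part of $U$ strictly on the other side. Repeat with $\pr$, exchanging
the roles of $U$ and $V$. At least $n^2+1$ elements of each set
remain, and $U$ lies strictly on one side of $V$ in each of the two
relations.

Apply Lemma \ref{points} to $U$, obtaining a chain $(x_i)$, and its
dual to $V$, obtaining a chain $(y_i)$. Each $x_i$ is below some $u\in
U$ and each $y_j$ is above some $v\in V$, so $x_i<y_j$ by \eqref{F}.
From $u_0,u_n,\dots,u_{n^2}$ drop the term nearest to $V$, and do the
same for $V$. The remaining terms and the two chains form
$L_n^{\sigma,\tau}$, where $\sigma=-1$ exactly when $U\pl V$, and
$\tau=1$ exactly when $U\pr V$.
\end{proof}

Call a set \emph{right aligned} if its elements have the same up-set,
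and \emph{left aligned} if they have the same down-set. Such sets are
antichains. Boundedly many witnesses tell apart boundedly many up-sets
or down-sets. So Lemma \ref{few} partitions every antichain into
boundedly many left or right aligned sets.

Say that $T\subseteq P$ is \emph{right separable at $p$} if some set
contains all $z\in T$ with $z\pr p$ and no $z\in T$ with $p\pr z$.
\emph{Left separable} is defined in the same way from $\pl$.

\begin{lemma}\label{inseparable}
Suppose $P$ is not right separable at $p$, and let $W\subseteq P$ be
finite. Then there is a left aligned set $V$ consisting of elements
\[
v_{-N}\pr\dots\pr v_{-1}\pr v_1\pr\dots\pr v_N
\]
such that $v_{-1}\pr p\pr v_1$, and $\uw v\cap W=\uw p\cap W$ for all
$v\in V$.
\end{lemma}
\begin{proof}
A set with no element having the same up-set as $p$ is right separable
at $p$, by \DE-comprehension. This applies to $B$ with at most one
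level removed, and to $\{z\mid\uw z\cap W\ne\uw p\cap W\}$. The rest
of $P$ can be partitioned into boundedly many aligned sets, so one of
them, $T$, is not right separable at $p$.

Suppose that the $z\in T$ with $z\pr p$ have fewer than $N$ up-sets.
If there are no such $z$, the empty set shows that $T$ is separable.
Otherwise $\dw w$ does, where $w$ witnesses $z\pr p$ for a
$\pr$-greatest such $z$. The other side is symmetric. So $T$ has at
least $N$ up-sets on each side of $p$. In particular it is not right
aligned, and hence it is left aligned.
\end{proof}

\begin{lemma}\label{antichainpart}
The distinct elements of any antichain can be separated by sequences
of left and right cuts.
\end{lemma}
\begin{proof}
By Lemma \ref{few} and duality we may assume that the antichain has
fewer than $N$ up-sets. Standard cuts separate elements with different
up-sets, so it is enough to treat a right aligned set $T$. Fix $p\in
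T$. If $Y$ shows that $P$ is right separable at $p$, then the sets
$(Y\setminus T)\cup\{t\}$ for $t\in T$ are right cuts, and we are
done. Assume that there is no such $Y$.

Then $T$ has fewer than $N$ down-sets. Otherwise let $U\subseteq T$
consist of $N$ elements with distinct down-sets, and take $V$ from
Lemma \ref{inseparable} with $W=U$. For $u\in U$ and $v\in V$ we have
$v\nless u$ because $p\nless u$. We also have $u\nless v$, because
$u<v$ would give $v_{-1}<v$. So $U\cup V$ is an antichain,
contradicting Lemma \ref{few}.

Thus $T$ splits into boundedly many classes of twins. We may assume
that it is a single class, with an element $q\ne p$. If $P$ is left
separable at $p$, we separate $T$ by left cuts as above.

Suppose it is not. The dual of Lemma \ref{inseparable}, with
$W=\{p\}$, gives a right aligned set $U$ with $N$ down-sets on each
$\pl$-side of $p$. Its elements are not above $p$. They are not below
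$p$ either, since then they would be below another element of $U$. Now
take $V$ from Lemma \ref{inseparable} with $W=U\cup\{p\}$. Its
elements likewise overlap $p$, and none is below an element of $U$.

By Lemma \ref{few}, $U\cup V$ is not an antichain. So some element of
$U$ is below some element of $V$, and by alignment all of $U$ is below
all of $V$. Apply Lemma \ref{points} to each half of $U$ and its dual
to each half of $V$. Each time keep the chain and the $n+1$ terms
between which it lies, except for the term nearest to $p$. Together
with $p$ and $q$ these elements form $X_n$, a contradiction.
\end{proof}

\begin{theorem}\label{RCA-11}
For each $n$, \RCA\ proves that an interval order omitting $S_n$,
$H_n$, $K_n$, $K'_n$, $X_n$ and all $L_n^{\sigma,\tau}$ is a 1-1
interval order.
\end{theorem}
\begin{proof}
Let $B'$ be the union of the levels handled by Lemma \ref{weakpart}.
Then $P\setminus B'$ is a union of boundedly many antichains. For each
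of them, the twins of its members which belong to $B'$ overlap each
other, and so lie on a single level. Let $R$ be the union of
$P\setminus B'$ and these levels. Every pair of twins lies within $B'$
or within $R$, and $R$ has bounded height. Lemmas \ref{height} and
\ref{antichainpart} separate the twins in $R$. Now apply Lemma
\ref{cuts}.
\end{proof}

\section{Reversals to \WKL}\label{sect:WKL}

By Marcone's Theorem \WKL\ proves (I)--(V), so only the reversals in
Theorem \ref{main}(b) need proof. A \emph{partial function} will be
one with a \SI\ graph, enumerated so that at most one value appears at
each stage $s\ge1$. Over \RCA, \WKL\ is equivalent to the statement
that every partial $\psi:\N\to\{0,1\}$ has a total $\{0,1\}$-valued
extension (\cite[Lemma IV.4.4]{Sim}). When we add an element to an
order at stage $s$ its code includes $s$, so that the domain exists.

As in \cite{Mar}, we code a value of $\psi$ into the order of two
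endpoints.

\begin{lemma}\label{rev-closed}
(\RCA) Let $O$ be $S$, $H$, $C$ or $C'$. If \textup{(II)} holds for
the orders locally in $O$, then \WKL\ holds.
\end{lemma}
\begin{proof}
By duality we can leave out $C'$. Fix $\psi$ and, for later use, an
arbitrary linear order $I$ on $\N$. The $e$th block of $P$ has two
incomparable elements $a_e^0,a_e^1$. If $\psi(e)=i$ we add an element
$b_e$, which is above $a_e^i$ and incomparable with $a_e^{1-i}$. For
$e<_Ie'$ the comparabilities between the blocks are these:
\begin{itemize}
\item for $S$, all of block $e$ is below all of block $e'$;
\item for $H$, $a_e^0,a_e^1<b_{e'}$;
\item for $C$, $a_e^0,a_e^1,b_e<b_{e'}$.
\end{itemize}
Using two consecutive indices of $O_m$ for each block, we see that $P$
is locally in $O$.

For $S$, the only possible twins are $a_e^0,a_e^1$. They are separated
by the left cut consisting of $a_e^0$ and the earlier blocks. For $H$
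and $C$, each $\{a_e^i\}$ is a left cut and no two $b_e$ are twins. So
$P$ is a 1-1 interval order by Lemma \ref{cuts}.

In a closed representation, $\psi(e)=i$ implies
$f_1(a_e^i)<_Lf_1(a_e^{1-i})$. Comparing these endpoints gives a total
extension of $\psi$.
\end{proof}

This settles (I) as well. For (III) we use the familiar reduction of
four values to two for diagonally noncomputable functions, due to
Friedberg and Jockusch (see \cite{Joc}).

\begin{lemma}\label{four}
(\RCA) Suppose that for every partial $\varphi:\N\to\{0,1,2,3\}$ there
is a total $h:\N\to\{0,1,2,3\}$ which agrees with $\varphi$ nowhere.
Then \WKL\ holds.
\end{lemma}
\begin{proof}
Given $\psi$, let $\varphi(i,j)=(\psi(i),\psi(j))$ and write
$h=(h_0,h_1)$. If for every $i$ there is $j$ with $\psi(j)=h_1(i,j)$,
search for such a $j$; the map $i\mapsto1-h_0(i,j)$ extends $\psi$.
Otherwise, for some $i$, the map $j\mapsto1-h_1(i,j)$ extends $\psi$.
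\end{proof}

\begin{lemma}\label{rev-11}
(\RCA) Let $O$ be an obstruction of \textup{(III)}. If \textup{(III)}
holds for the orders locally in $O$, then \WKL\ holds.
\end{lemma}
\begin{proof}
Fix $\varphi$ as in Lemma \ref{four}. For $S$, $L^{\sigma,\tau}$ and
$H$ we build $P$ with distinct elements $a_e,b_e$, so that if
$\varphi(e)$ is defined then the $\varphi(e)$th of the relations
\[
a_e\pl b_e,\qquad b_e\pl a_e,\qquad a_e\pr b_e,\qquad b_e\pr a_e
\]
holds. If $P$ is a 1-1 interval order, Lemma \ref{cuts} lets us search
for a cut separating $a_e$ and $b_e$. This cut refutes one of the four
relations, whose number we take as $h(e)$.

\emph{The family $S$.} Take the linear sum of the antichains
$\{a_e,b_e\}$. When $\varphi(e)$ appears, add to the $e$th summand an
element below or above exactly one of $a_e,b_e$, as required.

\emph{The families $L^{\sigma,\tau}$.} Take the points
$\sigma4^{-i}/2$ and $6+\tau4^{-i}/2$ for all $i\ge1$, and start with
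$a_e=b_e=[0,6]$. If $\varphi(e)$ appears at stage $s$, move the left
end of one of $a_e,b_e$ to $\sigma4^{-s}$, or the right end of one of
them to $6+\tau4^{-s}$. One of these four moves makes the required
relation true. The move does not affect comparisons with points of
index less than $s$, so the order exists. In a finite suborder whose
points have index at most $s$, the intervals not moved by stage $s$
can be replaced by intervals $[\sigma4^{-j},6]$ with distinct $j>s$.
So the order is locally in $L^{\sigma,\tau}$.

\emph{The family $H$.} Use the construction for $L^{1,-1}$, replacing
each point $x$ near $0$ by $[0,x]$ and each point $y$ near $6$ by
$[y,6]$. Every element is now minimal or maximal. A finite interval
order of height at most two embeds into some $H_m$: take a closed
representation with distinct endpoints, and number from left to right
the right ends of the minimal elements together with the left ends of
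the others.

\emph{The families $K$ and $K'$.} By duality we treat $K$. Start with
$a_e,b_e,c_e$ placed at the elements $p_{2e+1},q_{2e+1},z_{2e}$ of
$K(\omega)$. When $\varphi(e)$ appears, perform the corresponding one
of these actions:
\begin{itemize}
\item add $p_{2e}$, so that $c_e\pl a_e$;
\item move $c_e$ to $z_{2e+1}$ and add $x_{2e+1}$, so that $a_e\pl c_e$;
\item move $a_e$ to $x_{2e+1}$ and add $z_{2e+1}$, so that $a_e\pr b_e$;
\item move $b_e$ to $x_{2e+1}$ and add $z_{2e+1}$, so that $b_e\pr a_e$.
\end{itemize}
No action changes a relation between elements already present, so the
order exists and is locally in $K$. A right cut separating $a_e$ and
$b_e$ refutes one of the last two relations. Since
$\dw{a_e}=\dw{b_e}$, a left cut separating them refutes the second
relation if it contains $c_e$, and the first if it does not. This
defines $h$.

\emph{The family $X$.} Here we extend a partial $\psi:\N\to\{0,1\}$
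directly. Take the points $\pm4^{-i}/2$ and $6\pm4^{-i}/2$ for all
$i\ge1$, two copies $p,q$ of $[0,6]$, and intervals $u_e=[0,2]$ and
$v_e=[4,6]$. If $\psi(e)$ appears at stage $s$, shift the left end of
$u_e$ and the right end of $v_e$ by $4^{-s}$, to the left if
$\psi(e)=0$ and to the right if $\psi(e)=1$. As before, the order
exists and is locally in $X$. A left cut separating the twins $p$ and
$q$ contains $u_e$ when $\psi(e)=0$ and omits it when $\psi(e)=1$. A
right cut separating them does the same for $v_e$. Either cut yields a
total extension of $\psi$.
\end{proof}

\section{Proper interval orders}\label{sect:proper}

In this section $P$ also omits \tpo, that is,
\begin{equation}\tag{T}\label{T}
a<b<c\implies a<d\ \lor\ d<c.
\end{equation}
Equivalently, $p\pl q$ and $q\pr p$ never hold together. So the union
$\prec$ of $\pl$ and $\pr$ is a strict partial order: $p\prec q$ says
that $\dw p\subseteq\dw q$ and $\uw p\supseteq\uw q$, and that $p,q$
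are not twins. It also follows that any two standard cuts, left or
right, are comparable under inclusion. By Lemma \ref{closed}, to
obtain a proper closed representation it is enough to extend $\prec$
to a linear order.

\begin{lemma}\label{resolved-proper}
(\RCA) A proper interval order resolved by a finite set is a proper
closed interval order.
\end{lemma}
\begin{proof}
Remove twins and define $E$ and $B$ as in Lemma \ref{resolved}. By
\eqref{T}, each element of $E$ overlaps at most two elements of the
chain $B$. So the elements which overlap some other element form a
finite set $E'$. If $p\sim q$ and $p\prec q$, then every witness
belongs to $E'$. Hence $\prec$ exists as a set. It is linear because
there are no twins.
\end{proof}

Both $C_4$ and $C'_4$ contain \tpo. Thus Theorem \ref{RCA-closed} and
Lemma \ref{resolved-proper} prove Theorem \ref{main}(a) for (IV). The
next result proves it for (V).

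\begin{theorem}\label{RCA-V}
For each $n$, \RCA\ proves that a proper interval order which omits
$S_n$ and $D_n$ and has a closed representation is a proper closed
interval order.
\end{theorem}
\begin{proof}
Call a standard cut \emph{active} if it separates two overlapping
elements. These two elements and the witness of the cut then form a
copy of \two. An \emph{alternation} is a sequence
$Z_1\subsetneq\dots\subsetneq Z_m$ of active cuts which are
alternately standard left cuts and standard right cuts.

\begin{claim}
Alternations have bounded length.
\end{claim}
\begin{proof}
Choose an element of $Z_{i+1}\setminus Z_i$ for each even $i<m$. If
$m$ is large, Ramsey's theorem gives among the chosen elements an
antichain of size $n+2$ or a chain of size $8n$.

Let $t_0,\dots,t_{n+1}$ be such an antichain, listed in the order of
the cuts. Consecutive terms are separated by cuts of both kinds. Their
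witnesses give $x_j,y_j$ for $1\le j\le n$ such that $x_j<t_i$ exactly
when $j\le i$, and $t_i<y_j$ exactly when $i\le j$. If $x_i<x_j$, then
$x_i<x_j<t_n$ and $t_0$ violate \eqref{T}. So the $x_j$ form an
antichain, and dually, using $t_{n+1}$, so do the $y_j$. By \eqref{F}
each $x_i$ is below each $y_j$. We have found $D_n$.

A chain among the chosen elements increases in the order of the cuts.
Suppose $c_1<c_2<c_3<c_4$ lie in an active cut $Z$, and let $b$ be the
member outside $Z$ of an overlapping pair separated by $Z$. Then
$c_4\prec b$, so $c_3<b$. Each element of the associated copy of \two\
is reached from $b$ by at most two overlaps. Two applications of
\eqref{T} show that $c_1$ is below the whole copy. Dually, the top of
a four-element chain outside $Z$ is above the whole copy. Divide a
chain of size $8n$ into consecutive groups of eight, and take one of
the cuts passing through the middle of each group. The associated
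copies form $S_n$.
\end{proof}

Take a longest alternation, and put $Z_0=\emptyset$ and $Z_{m+1}=P$.
List the sets $Z_{i+1}\setminus Z_i$ in order of $i$. This agrees with
$\prec$, so it suffices to extend $\prec$ linearly on each such set
$T$. The closed representation gives linear extensions $\lhd^-$ of
$\pl$ and $\lhd^+$ of $\pr$: compare endpoints, and break ties by
$<_\N$.

Call an active cut \emph{internal} if it separates two elements of
$T$. By maximality, either no internal right cut is strictly included
in an internal left cut, or the same holds with left and right
exchanged. The two cases are symmetric, so assume the first. Then
every internal left cut is included in every internal right cut.

If $a\in T$ belongs to an internal left cut and $d\in T$ lies outside
an internal right cut, it follows that $a\pl d$, and so $a\lhd^-d$.
Both conditions are \SI. Lemma \ref{LS} gives a $\lhd^-$-initial
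segment $Y$ of $T$ containing every such $a$ and no such $d$. List $Y$
according to $\lhd^-$, followed by $T\setminus Y$ according to
$\lhd^+$.

Let $p\prec q$ in $T$. If $p<q$, then $p$ comes first in both $\lhd^-$
and $\lhd^+$, and hence in the list. If $p\sim q$ and $p\pl q$, then
$p\in Y$ and $p\lhd^-q$. If $p\sim q$ and $p\pr q$, then $q\notin Y$
and $p\lhd^+q$. In these cases too $p$ is listed before $q$.
\end{proof}

\begin{lemma}\label{rev-proper}
(\RCA) Statement \textup{(IV)} for the orders locally in $S$, or for
those locally in $H$, implies \WKL. So does \textup{(V)} for the
orders locally in $S$, or for those locally in $D$.
\end{lemma}
\begin{proof}
None of $S_m$, $H_m$, $D_m$ contains \tpt\ or \tpo, so orders locally
in these families are proper interval orders. The first assertion now
follows from Lemma \ref{rev-closed}.

For the second we adapt the last reversal of \cite{Mar}. Given a
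partial $\psi:\N\to\{0,1\}$, let $P$ consist of all $a_e$ and $b_e$,
the $y_e$ with $\psi(e)=0$, and the $x_e$ with $\psi(e)=1$. For $S$ we
use the closed representation
\[
x_e=\{3e\},\quad a_e=\{3e+1\},\quad y_e=\{3e+2\},\quad b_e=[3e,3e+2].
\]
For $D$ we use the following one in $\omega+\omega+1$:
\begin{align*}
x_e&=[0,2e], & a_e&=[2e+1,\omega+2e],\\
y_e&=[\omega+2e+1,\omega+\omega], & b_e&=[2e,\omega+2e+1].
\end{align*}
Since $x_e$ and $y_e$ are never both present, the first order is
locally in $S$. A finite part of the second embeds into $D(\omega)$ as
follows. If it contains $x_e$, send $b_e,a_e,x_e$ to
$t_{2e},t_{2e+1},x_{2e+1}$. Otherwise send $a_e,b_e,y_e$ to
$t_{2e},t_{2e+1},y_{2e}$.

Consider a proper closed representation of either order. If
$\psi(e)=0$ then $f_1(a_e)<_Lf_1(b_e)$. If $\psi(e)=1$ then
$f_0(b_e)<_Lf_0(a_e)$, and therefore $f_1(b_e)<_Lf_1(a_e)$. Hence
$\psi$ has a total extension.
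\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Infinite obstructions}\label{sect:infinite}

To use the infinite part of Lemma \ref{splitting} we need homogeneous
sequences. In interval orders \ADS\ is enough to find them.

\begin{lemma}\label{homogeneous}
$(\RCA+\ADS)$ Every infinite sequence of triples from an interval
order has an infinite homogeneous subsequence.
\end{lemma}
\begin{proof}
First make the pattern within a triple constant, by the pigeonhole
principle for a standard number of colors. By duality and a standard
number of repetitions, it then suffices to do the following: given
sequences $(x_i)$ and $(y_i)$, make the truth value of $x_i<y_j$
constant for $i<j$.

We can assume that the relation $y_i\pl y_j$ exists as a set. Indeed,
suppose that for each $k$ some $y_j$ has a down-set different from
those of $y_0,\dots,y_k$. Then we can pass to a subsequence with
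distinct down-sets, on which $\pl$ is linear and hence \DE. If instead
this fails for some $k$, a finite set of witnesses for $y_0,\dots,y_k$
decides $\pl$ on the whole sequence.

Break ties by the indices and apply \ADS. We get a subsequence along
which the sets $\dw{y_j}$ weakly increase or weakly decrease. Suppose
they increase, so that $x_i<y_j$ persists as $j$ grows. If there are
arbitrarily large $i$ with $\exists j\,(x_i<y_j)$, choose such indices
recursively, each beyond the witnesses $j$ for the earlier ones. The
relation is then always true. Otherwise it is always false on a tail.
If the sets decrease, argue in the same way with $x_i\nless y_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
\WKL\ implies (ii) and (iii) by Marcone's Theorem. Assume \ADS. By
Lemmas \ref{homogeneous} and \ref{splitting}, an interval order
omitting the eight orders has no infinite splitting sequence, so it is
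resolved by a finite set. Lemma \ref{resolved} gives (ii). The four
orders of the forms $C$ and $C'$ contain \tpo, so Lemma
\ref{resolved-proper} gives (iii).

Conversely, assume (ii) or (iii), and suppose \ADS\ fails. Let $I$ be
a linear order on $\N$ without infinite monotone sequences. Given a
partial $\psi:\N\to\{0,1\}$, build $P$ over $I$ as in Lemma
\ref{rev-closed} for the family $H$. It has height at most two. So it
is a proper interval order, and of the eight orders it could contain
only $H(\omega)$ or $H(\omega^*)$. In a copy of either one, the upper
elements would form a $\pl$-monotone sequence of elements $b_e$. But
$b_e\pl b_{e'}$ holds exactly when $e<_Ie'$, so this is impossible.
Hence $P$ has a closed representation and $\psi$ has a total
extension. Thus \WKL\ holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{computable}]
An interval order omitting the eight orders is resolved by a finite
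set, as we have just seen. The construction of Lemma \ref{resolved} is
then computable from the order and finitely many parameters.

Suppose instead that $O(I)\in\mathcal K$, where $I$ is $\omega$ or
$\omega^*$. By duality assume $O\ne C'$. Apply the construction of
Lemma \ref{rev-closed} over $I$ to a partial computable $\psi$ all of
whose $\{0,1\}$-valued total extensions have PA degree. The resulting
order is computable, and each of its closed representations computes
such an extension. It embeds into $O(I)$, with two consecutive indices
for each block, and so it belongs to $\mathcal K$.
\end{proof}

\end{document}
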